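\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\CPF}{\mathrm{CPF}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Cyclic sieving for cluster complexes of all types]
{A Uniform Cyclic Sieving Phenomenon for Faces of Generalized Cluster
Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

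\begin{abstract}
Eu and Fu established the cyclic sieving phenomenon for the faces of
the generalized cluster complexes $\Delta^s(\Phi)$ of classical and
dihedral type, and asked for a $q$-analogue of the face numbers that
works in general. In this paper, a single formula is shown to give such
a $q$-analogue for every finite irreducible root system, every $s$,
every dimension, and every parabolic type of face. The faces fixed by a
rotation are counted, without using the classification of root systems,
by characteristic polynomials of arrangements in eigenspaces. The
character of the rotation on the homology of cluster parking functions
is also determined in all types.
\end{abstract}

\maketitle

\section{Introduction}

Let a cyclic group $C$ act on a finite set $\F$, and let
$F(q)\in\ZZ[q]$. In the terminology of Reiner, Stanton, and White
\cite{RSW}, the triple $(\F,F(q),C)$ exhibits the \emph{cyclic sieving
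phenomenon} if, for each divisor $d$ of $|C|$, the value of $F$ at a
primitive $d$-th root of unity is the number of elements fixed by the
subgroup of order $d$. We write $[i]_q=(1-q^i)/(1-q)$.

Let $\Phi$ be a finite irreducible root system of rank $n$, not
necessarily crystallographic, with reflection group $W$, Coxeter number
$h$, and degrees $d_1\le\dots\le d_n$. For $s\ge1$, the generalized
cluster complex $\Delta^s(\Phi)$ of Fomin and Reading \cite{FR} has a
rotation $\Gamma_s$. Throughout, $C$ is the cyclic group of order
\[ m=sh+2 \]
whose generator acts as $\Gamma_s$, and a \emph{$k$-face} is a face
with $k$ elements. Our starting point is the following result.

\begin{thm}[Eu and Fu \cite{EF}]\label{thm:EF}
In types $A_n$, $B_n$, $D_n$, and $I_2(a)$, the $k$-faces of
$\Delta^s(\Phi)$ exhibit the cyclic sieving phenomenon under $C$, with
an explicit polynomial for each type. In the exceptional types, this
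holds for $s=1$ and $k=n$, with the polynomial
$\prod_i[h+d_i]_q/[d_i]_q$.
\end{thm}

Eu and Fu posed the problem of finding a $q$-analogue of the $k$-face
numbers that gives one statement for all $\Phi$, $s$, and $k$. Later,
Douvropoulos and Josuat-Verg\`es \cite{DJ1} attached a parabolic type
to each face and counted the faces of each type. Pouillart \cite{P}
proved cyclic sieving for many of these types, case by case, with a
product formula that requires the group $G_X$ below to be a reflection
group. Related results are the dihedral sieving of Stier, Wellman, and
Xu \cite{SWX} for facets, and the extended cyclic sieving of
Douvropoulos \cite{D2}, which concerns traces of actions that need not
permute a basis.

We give a formula that needs no hypothesis. Let $V$ be the complexified
reflection representation. A \emph{flat} is an intersection $X$ of
reflecting hyperplanes. Let $W_X$ be its pointwise stabilizer, and let
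$G_X$ be its setwise stabilizer modulo $W_X$. The reflecting
hyperplanes not containing $X$ cut out an arrangement $\A^X$ in $X$,
and $G_X$ acts freely on its complement $X^\circ$. The type of a
$k$-face is a $W$-orbit of $k$-dimensional flats (see Section 2). Let
$\F_X$ be the set of faces whose type is the orbit of $X$.

Let $\Der_X$ be the $\CC[X]$-module of polynomial vector fields on $X$
tangent to all hyperplanes of $\A^X$, graded by the degree of the
coefficients. It is free by a theorem of Orlik and Terao \cite{OT2}.
Thus $B_X=\Der_X/\CC[X]_+\Der_X=\bigoplus_b B_{X,b}$ is a graded
$G_X$-module of dimension $k=\dim X$. Its degrees $b_1,\dots,b_k$ are
the \emph{Orlik--Solomon exponents} of $X$. Define
\begin{equation}\label{eqn:F}
F_X(q):=\frac{1}{|G_X|}\sum_{w\in G_X}
\frac{\prod_b\det\bigl(1-q^{sh+1+b}\,w\mid B_{X,b}\bigr)}
     {\det(1-qw\mid X)},
\end{equation}
and let $F_k(q)$ be the sum of the $F_X(q)$ over representatives of the
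orbits of $k$-dimensional flats. The main result is as follows.

\begin{thm}\label{thm:main}
For every $\Phi$, every $s\ge1$, and every flat $X$, the function
$F_X(q)$ is a polynomial with nonnegative integer coefficients, and
$(\F_X,F_X(q),C)$ exhibits the cyclic sieving phenomenon. Consequently,
for $0\le k\le n$, the $k$-faces of $\Delta^s(\Phi)$ exhibit the cyclic
sieving phenomenon with the polynomial $F_k(q)$. For the facets,
$F_n(q)=\prod_i[sh+d_i]_q/[d_i]_q$.
\end{thm}

Behind Theorem \ref{thm:main} is a formula for the fixed faces. For
$w\in G_X$, let $X(w,\zeta)$ be the $\zeta$-eigenspace of $w$ on $X$.
For a subspace $E\subseteq X$, put
\begin{equation}\label{eqn:chi}
\chi_X(E;y):=\sum_{\B\subseteq\A^X}(-1)^{|\B|}\,
y^{\dim(E\cap\bigcap_{K\in\B}K)}.
\end{equation}
This is zero if $E$ does not meet $X^\circ$. Otherwise it is the
characteristic polynomial of the arrangement that $\A^X$ cuts out in
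$E$.

\begin{thm}\label{thm:fixed}
Let $d$ divide $sh+2$, and let $\zeta$ be a primitive $d$-th root of
unity. The number of faces in $\F_X$ fixed by the subgroup of order $d$
of $C$ is
\begin{equation}\label{eqn:fixed}
\frac{1}{|G_X|}\sum_{w\in G_X}(-1)^{\dim X(w,\zeta)}\,
\chi_X\bigl(X(w,\zeta);-sh-1\bigr).
\end{equation}
\end{thm}

The case $d=1$ is the enumeration in \cite{DJ1}, obtained there by a
reciprocity with chains of noncrossing partitions. Our main step is an
equivariant form of that reciprocity. It rests on a twisted trace and
on the averaging argument of Hilbert's Theorem 90. We also realize
$\Gamma_s$ as a scalar action on $V/W$ by means of Bessis's work on the
Lyashko--Looijenga map \cite{B}. Scalar actions on $V/W$ were used for
other sieving problems in \cite{BR,D1}. None of our proofs of Theorems
\ref{thm:main} and \ref{thm:fixed} goes through the classification of
root systems; the status of the cited results is discussed in Section
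8.

The paper is arranged in the following way. Section 2 collects the
background, and Section 3 realizes the faces as points of $V/W$. The
polynomials are evaluated at roots of unity in Section 4, and the fixed
faces are counted in Section 5. Section 6 gives explicit formulas,
Section 7 treats cluster parking functions, and Section 8 contains
final remarks.

\section{Backgrounds}

\subsection{Noncrossing partitions}
Split the simple roots into two sets $\Pi_+$ and $\Pi_-$, each
consisting of pairwise orthogonal roots. Let $c_\pm$ be the products of
the corresponding reflections, and let $c=c_+c_-$. Define
\[ \Pi_0=-\Pi_-,\qquad \Pi_1=\Pi_+,\qquad \Pi_{t+2}=c\,\Pi_t
\quad(t\in\ZZ). \]
By Steinberg \cite{St}, $\Pi_{t+h}=-\Pi_t$, and the positive roots are
partitioned by $\Pi_1,\dots,\Pi_h$. Let $R_t$ be the set of reflections
in the roots of $\Pi_t$. They commute with one another, and
$R_{t+h}=R_t$, $R_{t+2}=cR_tc^{-1}$.

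The reflection length of $u\in W$ is $\ell(u)=\dim\im(u-1)$. A product
is \emph{reduced} if the lengths of its factors add up to its length;
in that case $\im(u-1)$ is the direct sum of the corresponding spaces
for the factors. Let $\NC$ be the set of elements that occur in reduced
factorizations of $c$. It contains each group $\langle R_t\rangle$. We
write $W_u$ for $W_X$ when $X$ is the fixed space $V^u$. The
EL-labeling of Athanasiadis, Brady, and Watt gives the following fact.

\begin{thm}[{\cite[Section 4]{ABW}}]\label{thm:ABW}
Each $u\in\NC$ has a unique reduced factorization $u=u_1u_2\cdots u_h$
with $u_t\in\langle R_t\rangle$.
\end{thm}

For $N\ge1$, let $\cS_N$ be the set of sequences $(u_t)_{t\in\ZZ}$ in
$\NC$ such that $u_{t+N}=cu_tc^{-1}$ and
\begin{equation}\label{eqn:seq}
c=u_{N-1}\cdots u_1u_0\,z
\end{equation}
is reduced for some $z$, called the \emph{complement} of the sequence.
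These sequences encode the $N$-divisible noncrossing partitions. The
\emph{type} of the sequence is the orbit of the flat $V^z$.

\subsection{Generalized cluster complexes}
The vertices of $\Delta^s(\Phi)$ are the colored roots $\alpha^i$,
where $\alpha$ is positive and $1\le i\le s$, or $-\alpha$ is simple
and $i=1$. The rotation sends $\alpha^i$ to $\alpha^{i+1}$ if $\alpha$
is positive and $i<s$, and to $\Gamma(\alpha)^1$ otherwise. Here
$\Gamma(\alpha)=-\alpha$ for $\alpha\in\Pi_+\cup(-\Pi_-)$, and
$\Gamma(\alpha)=c^{-1}\alpha$ for the other roots.

Give $-\Pi_-$ the \emph{level} $0$, give $-\Pi_+$ the level $m-1$, and
give $\alpha^i$ the level $t+(i-1)h$ when $\alpha\in\Pi_t$ with
$1\le t\le h$. Recording the reflection and the level identifies the
vertices with the pairs $(\rho,t)$, where $t\in\ZZ$ and $\rho\in R_t$,
modulo $(\rho,t)\sim(c\rho c^{-1},t+m)$. Comparing the two cases
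$t+h<m$ and $t+h\ge m$ with the definition, for $0\le t<m$, one finds
\begin{equation}\label{eqn:rot}
\Gamma_s(\rho,t)=(\rho,t+h).
\end{equation}
For a set $f$ of vertices, let $u_t$ be the product of the reflections
$\rho$ with $(\rho,t)\in f$. The following criterion is due to Tzanaki
\cite{T}, and to Brady and Watt \cite{BW} for $s=1$. It may be read as
the definition of $\Delta^s(\Phi)$. (In \cite[Section 2]{J} it is
stated with $c$ inverted and the levels reversed.)

\begin{thm}\label{thm:Tz}
A set $f$ is a face of $\Delta^s(\Phi)$ if and only if
$(u_t)\in\cS_m$.
\end{thm}

Hence the faces are the sequences in $\cS_m$ with
$u_t\in\langle R_t\rangle$ for all $t$. The type of this sequence is
the parabolic type of \cite{DJ1}, and $\dim V^z=|f|$.

\subsection{The discriminant matrix}
Let $\pi=(p_1,\dots,p_n):V\to V/W=\CC^n$ be given by basic invariants
of degrees $d_1\le\dots\le d_{n-1}<d_n=h$. Put $\ee=(0,\dots,0,1)$ and
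$D_\xi=\operatorname{diag}(\xi^{d_1},\dots,\xi^{d_n})$, so that
$\pi(\xi v)=D_\xi\pi(v)$. The element $c$ has an eigenvector
$v_\infty\in V^\circ$ with eigenvalue $e^{2\pi i/h}$. Only $p_n$ can be
nonzero at $v_\infty$, so we may assume $\pi(v_\infty)=-\ee$.

The following construction goes back to K.~Saito; see
\cite[Section 2]{B}. Using the invariant bilinear form, let $M(x)$ be
the matrix of the products $(\nabla p_i,\nabla p_j)$, written as
polynomials in $x=\pi(v)$. Its determinant is the discriminant, which
has weighted degree $nh$ and is nonzero at $\ee$. The entries have
degree $d_i+d_j-2<2h$. Hence $M=M_0+x_nM_1$, where $M_0,M_1$ do not
involve $x_n$ and $\det M_1$ is a nonzero constant. The polynomial
matrix $U:=MM_1^{-1}$ has $(i,j)$ entry of degree $h+d_i-d_j$, and so
\begin{equation}\label{eqn:U}
U(x-\lambda\ee)=U(x)-\lambda,\qquad
U(D_\xi x)=\xi^hD_\xi U(x)D_\xi^{-1}.
\end{equation}
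Near $\pi(v)$, where $v\in X^\circ$, the space $V/W$ is isomorphic to
$X\times X^\perp/W_X$. So $\ker d\pi_v=X^\perp$, the gradients
$\nabla p_i(v)$ span $X$, and
\begin{equation}\label{eqn:image}
d\pi_v:X\longrightarrow\im U(\pi(v))\quad\text{is an isomorphism.}
\end{equation}
The columns of $M$ are the push-forwards of the gradients. Therefore
every vector field $U\theta$ on $V/W$ lifts to an invariant vector
field on $V$. By \eqref{eqn:image}, the lift vanishes at $v$ exactly
when $U\theta$ vanishes at $\pi(v)$.

Fix $x$. The line $\lambda\mapsto x-\lambda\ee$ meets the discriminant
at the eigenvalues of $U(x)$, and $\pi$ is a covering over the rest of
the line. For large $\lambda$ there is a unique lift
$\tilde v(\lambda)$ with
$\lambda^{-1/h}\tilde v(\lambda)\to v_\infty$. Take a large base point
$\lambda_0>0$. A loop has \emph{monodromy} $w$ if its lift starting at
$\tilde v(\lambda_0)$ ends at $w\tilde v(\lambda_0)$. With loops
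composed from left to right, this is a homomorphism, and the
counterclockwise circle $|\lambda|=\lambda_0$ has monodromy $c$.

Choose a standard system of simple loops, one around each distinct
eigenvalue $\lambda_1,\dots,\lambda_l$, whose product is this circle.
Their monodromies satisfy $c=w_1\cdots w_l$. Each $w_j$ fixes the point
$v$ over $x-\lambda_j\ee$ that is approached by the lifted loop. If
$n_j$ is the algebraic multiplicity of $\lambda_j$, then
\eqref{eqn:image} gives
$\ell(w_j)\le\dim\ker(U(x)-\lambda_j)\le n_j$. Since
$\sum n_j=n=\ell(c)$, these are equalities. Thus \emph{$U(x)$ is
diagonalizable}, the factorization is reduced, and $V^{w_j}$ is the
smallest flat containing $v$.

\begin{thm}[Bessis {\cite[Theorem 7.20]{B}}]\label{thm:Bessis}
Fix distinct $\lambda_1,\dots,\lambda_l$, positive integers $n_j$ with
sum $n$, and a system of loops as above. The map
$x\mapsto(w_1,\dots,w_l)$ is a bijection from the points $x$ with
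$\det(y-U(x))=\prod_j(y-\lambda_j)^{n_j}$ to the reduced factorizations
of $c$ with $\ell(w_j)=n_j$.
\end{thm}

Bessis uses centered configurations and one particular system of loops.
The form above follows by translating along $\ee$ and applying Hurwitz
moves.

\section{A realization in the orbit space}

Let $\Omega_N$ be the set of $x\in V/W$ such that each eigenvalue of
$U(x)$ is zero or an $N$-th root of unity. For $t\in\ZZ$, let $\beta_t$
be the path that leaves $\lambda_0$, turns along the large circle
through the signed angle $2\pi(t-\frac12)/N$, and then runs straight to
$0$. For $x\in\Omega_N$, let $v_t(x)\in\pi^{-1}(x)$ be the end of the
lift of $\beta_t$. Let $u_t(x)$ be the monodromy of the loop that
follows $\beta_{t+1}$ almost to $0$, crosses clockwise to $\beta_t$,
and returns along $\beta_t$.

\begin{pro}\label{pro:realization}
The map $x\mapsto(u_t(x))$ is a bijection $\Omega_N\to\cS_N$. The
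stabilizer of $v_0(x)$ is $W_z$, where $z$ is the complement, and
$v_{t+1}(x)=u_t(x)v_t(x)$. For $\xi=e^{2\pi i/(Nh)}$,
\[ u_{t+1}(D_\xi x)=u_t(x),\qquad v_{t+1}(D_\xi x)=\xi\,v_t(x). \]
\end{pro}

\begin{proof}
The loop defining $u_t$ surrounds $e^{2\pi it/N}$ once. The loops for
$t=N-1,\dots,0$, followed by a small loop around $0$ reached along
$\beta_0$, have the large circle as their product. This gives
\eqref{eqn:seq} and the stabilizer. Since $\beta_{t+N}$ is the large
circle followed by $\beta_t$, we have $u_{t+N}=cu_tc^{-1}$. Theorem
\ref{thm:Bessis}, applied to each choice of multiplicities, gives the
bijection. The relation $v_{t+1}=u_tv_t$ is read off from the lifted
loop. Finally, $D_\xi(x-\lambda\ee)=D_\xi x-\xi^h\lambda\ee$, so
multiplication by $\xi$ carries the lift of $\beta_t$ for $x$ to the
lift of $\beta_{t+1}$ for $D_\xi x$, up to homotopy along the large
circle.
\end{proof}

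By \eqref{eqn:rot}, the faces of $\Delta^s(\Phi)$ now form a subset of
$\Omega_m$ on which \emph{$\Gamma_s$ acts as $D_{e^{2\pi i/m}}$}. The
faces in $\F_X$ are those lying in $\pi(X^\circ)$.

We need three local lemmas. Let $v\in X^\circ$ and $x=\pi(v)$. Write
$W_X=\prod_jW_j$ and $X^\perp=\bigoplus_jV_j$ for the decompositions
into irreducible factors.

\begin{lem}\label{lem:push}
Let $\eta$ be a germ of a $W_X$-invariant holomorphic vector field
vanishing at $v$, with push-forward $\bar\eta$. Then $d\eta_v$
preserves $X$ and acts on each $V_j$ by a scalar $\kappa_j$. The
eigenvalues of $d\bar\eta_x$ are those of $d\eta_v|_X$ and the products
of each $\kappa_j$ with the degrees of $W_j$. In particular, $d\eta_v$
is invertible if and only if $d\bar\eta_x$ is.
\end{lem}

\begin{proof}
The $V_j$ are nontrivial and pairwise nonisomorphic, so the first claim
is Schur's lemma. The cotangent space at $x$ has a basis consisting of
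linear coordinates on $X$ and basic invariants of the $W_j$. The
nonlinear terms of $\eta$ raise polynomial degree. Hence the action of
$\eta$ on this space is block triangular by degree, with the stated
eigenvalues.
\end{proof}

Let $\E_\lambda$ be the $\lambda$-eigenspace of $U(x)$. For $x'$ near
$x$, let $Q_\lambda(x')$ be the spectral projector of $U(x')$ for its
eigenvalues near $\lambda$. It is holomorphic in $x'$.

\begin{lem}\label{lem:local}
Let $\lambda$ be an eigenvalue of $U(x)$.
\begin{enumerate}
\item The component $Q_\lambda(x)\ee$ of $\ee$ in $\E_\lambda$ is
nonzero.
\item The differential $L_\lambda$ at $x$ of the vector field
$(U-\lambda)Q_\lambda\ee$ restricts to an automorphism of $\E_\lambda$
and is zero on the other eigenspaces.
\end{enumerate}
\end{lem}

\begin{proof}
By translation assume $\lambda=0$. Write $Q=Q_0$, $L=L_0$, and
$\ee_0=Q(x)\ee$. At the points $\pi(v')$ with $v'\in X$ near $v$, the
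kernel of $U$ keeps its dimension, so $UQ=0$ there. Hence the
differential $d(UQ)_x$ vanishes on $d\pi_v(X)=\im U(x)$, the sum of the
other eigenspaces. By \eqref{eqn:U}, $d(UQ)_x(\ee)=Q(x)$. Therefore
\begin{equation}\label{eqn:e0}
d(UQ)_x(\ee_0)=Q(x)\ne0,
\end{equation}
which proves (1). It also follows that $L$ kills the other eigenspaces
and that $L\ee_0=\ee_0$. The field $\bar\eta=UQ\ee$ satisfies
$\bar\eta=Q\bar\eta$, so $\im L\subseteq\E_0$.

Let $\eta$ be the lift of $\bar\eta$. Since $\dim\E_0=\dim X^\perp$,
Lemma \ref{lem:push} reduces (2) to showing that each $\kappa_j$ is
nonzero. Let $\delta_j$ be the product of the squares of the positive
roots of $W_j$, viewed as a function near $x$. As $\eta$ is tangent to
the reflecting hyperplanes through $v$, we have
$\bar\eta(\delta_j)=a_j\delta_j$, where $a_j$ is holomorphic and
$a_j(x)$ is a positive multiple of $\kappa_j$. Let $\delta_j^*$ be the
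lowest-order form of $\delta_j$ at $x$, of degree $\nu\ge1$. It divides
the lowest-order form of $\det U$. By \eqref{eqn:e0}, the latter is a
nonzero multiple of
$\epsilon\mapsto\det(d(UQ)_x(\epsilon)\mid\E_0)$ and is nonzero at
$\ee_0$. Thus $\delta_j^*(\ee_0)\ne0$. Evaluate the terms of degree
$\nu$ in $\bar\eta(\delta_j)=a_j\delta_j$ at $\ee_0$. From
$L\ee_0=\ee_0$ and Euler's identity we get $a_j(x)=\nu\neq0$.
\end{proof}

Now let $d$ be a divisor of $m$. Then $g:=\gcd(d,h)$ is $1$ or $2$. Put
\[ d'=d/g,\qquad h'=h/g,\qquad
\sigma=\begin{cases}1&\text{if }g=1,\\-c^{h/2}&\text{if }g=2.\end{cases} \]
The map $\sigma$ permutes each $\Pi_t$. Let $\NC'$ be the set of
elements of $\NC$ commuting with $c^{h'}$, or equivalently with
$\sigma$. For $u\in\NC'$, let $\ell'(u)$ be the dimension of the
$\sigma$-fixed part of $\im(u-1)$. This is additive on reduced
products. It is positive for $u\ne1$, since $\im(u-1)$ then contains a
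positive root $\alpha$, and hence $\alpha+\sigma\alpha\ne0$.

\begin{lem}\label{lem:sym}
Let $\zeta$ be a primitive $d$-th root of unity. Suppose that
$v\in X^\circ$ and $wv=\zeta v$ with $w\in G_X$, and let $x=\pi(v)$.
\begin{enumerate}
\item The multiset of eigenvalues of $\zeta^{-1}w$ on $X$ is closed
under inversion.
\item We have $\dim X(w,\zeta)=\sum_\lambda\ell'(w_\lambda)$. Here
$\lambda$ runs over the nonzero eigenvalues of $U(x)$ modulo
multiplication by $d'$-th roots of unity, and $w_\lambda$ is the
monodromy of a simple loop around $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\zeta w^{-1}$ fixes $v$. By \eqref{eqn:image}, its action on
$X$ is isomorphic to that of $D_\zeta$ on
$\bigoplus_{\lambda\ne0}\E_\lambda$. By \eqref{eqn:U},
$D_\zeta\E_\lambda=\E_{\zeta^h\lambda}$, and $\zeta^h$ has order $d'$.
So this representation of $\langle\zeta\rangle$ is induced from the
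subgroup of order $g\le2$. This proves (1). For $g=1$ it also proves
(2), because $\dim\E_\lambda=\ell(w_\lambda)$.

Let $g=2$, and let $\cH$ be the fixed space of $D_{-1}$. It contains
$x$ and $\ee$, and it is stable under $U(x')$ for $x'\in\cH$. We must
show that $\dim(\E_\lambda\cap\cH)=\ell'(w_\lambda)$. The eigenvalues
of $\sigma$ are the $(-1)^{d_j}$, so $\dim\cH=\ell'(c)$. Also,
$\sigma v_\infty=v_\infty$ and $\pi\circ\sigma=D_{-1}\circ\pi$. Hence,
for $x'\in\cH$, the map $\sigma$ fixes the lift $\tilde v$ and all its
continuations, and so all monodromies commute with $\sigma$.

The characteristic polynomial of $U$ is a finite-to-one map by Theorem
\ref{thm:Bessis}. By counting dimensions, there is an $x'\in\cH$,
arbitrarily close to $x$, with at least $\dim\cH$ distinct eigenvalues.
Say $k_\lambda$ of them lie near $\lambda$. Each eigenspace of $U(x')$
contains a nonzero vector of $\cH$, by Lemma \ref{lem:local}(1). Thus
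$\dim(\E_\lambda\cap\cH)=\dim Q_\lambda(x')\cH\ge k_\lambda$. Moreover,
$w_\lambda$ is a reduced product of $k_\lambda$ nontrivial elements of
$\NC'$, so $\ell'(w_\lambda)\ge k_\lambda$. Summed over all eigenvalues
of $U(x)$, both left sides give $\dim\cH\le\sum k_\lambda$. Hence both
are equal to $k_\lambda$.
\end{proof}

For $N\ge0$, let $\Theta_N$ be the invariant polynomial vector field on
$V$ that lifts $U^{N+1}\ee$. By \eqref{eqn:U}, it is homogeneous of
degree $Nh+1$. If $\Theta_N(v)=0$, then all eigenvalues of $U(\pi(v))$
are zero, by Lemma \ref{lem:local}(1). Then $U(\pi(v))=0$ and $v=0$.
Thus \emph{$\Theta_N$ vanishes only at the origin}.

The next result is a form of the parking space statement conjectured by
Armstrong, Reiner, and Rhoades \cite{ARR,Rh}, which has been verified
in many cases. We need it in all types and include a proof. Deforming a
homogeneous system of parameters in this way is an idea of \cite{ARR}.

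\begin{pro}\label{pro:park}
Let $N\ge1$, $\zeta^{Nh}=1$, $w\in G_X$, and $E=X(w,\zeta)$. The number
of $v\in E\cap X^\circ$ with $\pi(v)\in\Omega_N$ is $\chi_X(E;Nh+1)$.
\end{pro}

\begin{proof}
Let $P(y)=y^{N+1}-y$. The field $\Theta=\Theta_N-\Theta_0$ lifts
$P(U)\ee$. By Lemma \ref{lem:local}(1), its zero set is
$\pi^{-1}(\Omega_N)$. Let $x\in\Omega_N$. Near $x$ we have
$P(U)\ee=\sum_\lambda P(U)Q_\lambda\ee$, and each
$(U-\lambda)Q_\lambda$ vanishes at $x$. So the differential of
$P(U)\ee$ at $x$ is $\sum_\lambda P'(\lambda)L_\lambda$. This is
invertible by Lemma \ref{lem:local}(2). By Lemma \ref{lem:push}, all
zeros of $\Theta$ are nondegenerate.

Let $Y\subseteq X$ be a flat. Both $\Theta_N$ and $\Theta_0$ commute
with $W$ and with $\zeta$, so they map $E\cap Y$ to itself. On this
subspace $\Theta$ has only nondegenerate zeros, and its leading part
$\Theta_N$ vanishes only at $0$. By B\'ezout's theorem, $\Theta$ has
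exactly $(Nh+1)^{\dim(E\cap Y)}$ zeros there. Inclusion--exclusion over
$\A^X$ gives \eqref{eqn:chi}.
\end{proof}

\section{The polynomials $F_X(q)$}

Fix a flat $X$ of dimension $k$. Identify $B_X$ with a graded
$G_X$-stable subspace of $\Der_X$ spanned by a homogeneous basis of
that module. The quotient in the next proof is a version of the
Solomon--Terao algebra of \cite{AMMN}.

\begin{pro}\label{pro:poly}
$F_X(q)$ is a polynomial with nonnegative integer coefficients.
\end{pro}

\begin{proof}
Let $J\subseteq\CC[X]$ be the ideal of the functions
$(\theta,\Theta_s)$ for $\theta\in\Der_X$. Suppose that $J$ vanishes at
$v$, and let $Y\subseteq X$ be the smallest flat containing $v$. The
gradients $\nabla p_i$ restrict to elements of $\Der_X$, and their
values at $v$ span $Y$. Also $\Theta_s(v)\in Y$, and the form is
nondegenerate on $Y$, which is defined over the reals. So
$\Theta_s(v)=0$, and $v=0$.

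Thus the $k$ generators of $J$ coming from $B_X$ form a regular
sequence. They span a copy of $B_X$ with degrees raised by $sh+1$. By
the Koszul resolution, the summand in \eqref{eqn:F} is the graded trace
of $w$ on $\CC[X]/J$; here we use $X\cong X^*$. Hence $F_X(q)$ is the
Hilbert series of the finite-dimensional algebra $(\CC[X]/J)^{G_X}$.
\end{proof}

We turn to the values at roots of unity. For $X=V$, the restriction to
an eigenspace used below is familiar from Springer's theory of regular
elements; see \cite{DL}.

\begin{pro}\label{pro:evaluation}
For $d$ a divisor of $m$ and $\zeta$ a primitive $d$-th root of unity,
$F_X(\zeta)$ is equal to \eqref{eqn:fixed}.
\end{pro}

\begin{proof}
We compare the two sums term by term. Fix $w\in G_X$, and put
$\phi=\zeta^{-1}w$, $E=X(w,\zeta)$, and $r=\dim E$. Choose a basis
$\theta_1,\dots,\theta_k$ of $B_X$ with $\deg\theta_i=b_i$ and
$w\theta_i=\epsilon_i\theta_i$. The action
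$\theta\mapsto\phi\circ\theta\circ\phi^{-1}$ multiplies $\theta_i$ by
\[ \nu_i:=\zeta^{b_i-1}\epsilon_i=\zeta^{sh+1+b_i}\epsilon_i. \]
With $q=\zeta\tau$, and since $w$ is real, the term of $w$ in
\eqref{eqn:F} becomes
\begin{equation}\label{eqn:term}
\frac{\prod_i(1-\nu_i\tau^{sh+1+b_i})}{\det(1-\tau\phi^{-1}\mid X)}.
\end{equation}
The denominator has a zero of order $r$ at $\tau=1$. Let
$I=\{i:\nu_i=1\}$.

For $v\in E$, let $Y$ be the smallest flat containing $v$, and let
$P_Y$ be the orthogonal projection of $X$ with kernel $Y$, regarded as
a linear vector field. The localization of $\Der_X$ at $v$ consists of
the fields tangent to the hyperplanes through $v$. So it contains $P_Y$
and the constant fields in $Y\cap E$, and these are $\phi$-invariant.
If a $\phi$-invariant germ is written as $\sum a_i\theta_i$, then
$a_i=\nu_ia_i$ on $E$. Consequently,
\begin{equation}\label{eqn:coef}
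a_i|_E=0\quad\text{for } i\notin I.
\end{equation}

Suppose first that $E$ does not meet $X^\circ$. For generic $v\in E$ we
have $E\subseteq Y\ne X$. Consider the fiber of $\Der_X$ at $v$.
Evaluation at $v$ is injective on the constant fields in $E$ and kills
$P_Y$. The class of $P_Y$ is nonzero: if $\alpha$ defines a hyperplane
of $\A^X$ containing $Y$, then the functional
$\theta\mapsto(\theta(\alpha)/\alpha)(v)$ takes the value $1$ on it. So
these fields span a subspace of dimension $r+1$ in the fiber, and
$|I|\ge r+1$ by \eqref{eqn:coef}. Hence \eqref{eqn:term} tends to
$0=\chi_X(E;-sh-1)$ as $\tau\to1$.

Suppose now that $E$ contains a point of $X^\circ$. The values of the
$\theta_i$ at that point form a basis of $X$, so the $\nu_i$ are the
eigenvalues of $\phi$. In particular, $|I|=r$. By Lemma
\ref{lem:sym}(1), the factors with $\nu_i\ne1$ cancel in the limit, and
\eqref{eqn:term} tends to $\prod_{i\in I}(sh+1+b_i)$.

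Let $\B$ be the arrangement cut out in $E$. The fields $\theta_i|_E$,
for $i\in I$, take values in $E$ and are tangent to $\B$. Their
determinant is nonzero on $E\cap X^\circ$. If $v$ lies on exactly one
hyperplane $K$ of $\B$, then $Y\cap E=K$. The constant fields in $K$
together with $P_Y|_E$ have a determinant vanishing to first order on
$K$. By \eqref{eqn:coef}, they are combinations of the $\theta_i|_E$,
$i\in I$, near $v$. So the determinant of the latter fields is a
reduced equation of $\B$. Saito's criterion and Terao's factorization
theorem \cite[Theorems 4.19 and 4.137]{OT1} now give
$\chi_X(E;y)=\prod_{i\in I}(y-b_i)$. The limit of \eqref{eqn:term} is
therefore $(-1)^r\chi_X(E;-sh-1)$.
\end{proof}

\section{The cyclic sieving phenomenon for $\Delta^s(\Phi)$}

Let $\cP\subset V$ be the set of points lying over the faces of
$\Delta^s(\Phi)$. It is stable under $W$ and under the $m$-th roots of
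unity. We prove a refinement of Theorem \ref{thm:fixed}.

\begin{thm}\label{thm:refined}
Let $\zeta=e^{2\pi ij/m}$, $w\in G_X$, and $E=X(w,\zeta)$. Then
\[ |\cP\cap E\cap X^\circ|=(-1)^{\dim E}\chi_X(E;-sh-1). \]
For each point of this set, $\Gamma_s^j$ has exactly $\dim E$ cycles on
the corresponding face.
\end{thm}

Let $d$ be the order of $\zeta$. Replacing $(w,\zeta)$ by a power with
exponent prime to $d|W|$ changes neither $E$ nor the cycles. So we
assume $\zeta=e^{2\pi i/d}$, and we keep the notation $g,d',h',\NC'$ of
Section 3. Choose integers $i_1,i_2$ with $i_1d'+i_2h'=1$, and let
$\gamma$ be conjugation by $c^{i_1}$. On $\NC'$, the map $\gamma^{h'}$
is the identity and $\gamma^{d'}$ is conjugation by $c$.

Let $\mathbf A$ be the $\QQ$-algebra with basis $\NC'$ in which the
product of $u$ and $u'$ is $uu'$ if this is reduced and lies in $\NC$,
and is $0$ otherwise. It is associative and graded by $\ell$, and
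$\gamma$ is an automorphism of it. Put
\[ Z=\sum_{u\in\NC'}u. \]
Both $uZ$ and $Zu$ are the sum of the elements of $\NC'$ that have $u$
as a factor in a reduced factorization. So $Z$ is central. Since $Z-1$
is nilpotent, the binomial series defines $Z^y$ for all $y\in\QQ$. This
element is central, $\gamma$-invariant, and polynomial in $y$.

Call $u\in\NC'$ \emph{admissible} if
$\|u\|:=\gamma^{d'-1}(u)\cdots\gamma(u)u$ is nonzero in $\mathbf A$. In
that case define, by multiplication in $W$,
\[ z(u)=\|u\|^{-1}c,\qquad
\omega(u)=\gamma^{h'-1}(u)\cdots\gamma(u)u. \]
Regard $w\in G_X$ as a coset $wW_X\subseteq W$. Let
$\Lambda:\mathbf A\to\QQ$ be the linear map that is zero on the basis
elements that are not admissible, and is given on the others by
\[ \Lambda(u)=\frac{1}{|W_X|}\,
\#\{w'\in W:\ w'\,\omega(u)W_{z(u)}\,w'^{-1}=wW_X\}. \]

\begin{lem}\label{lem:sector}
Let $N=ad$ with $a\ge1$. The points $x\in\Omega_N$ fixed by $D_\zeta$
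correspond bijectively to the tuples $(u_0,\dots,u_{ag-1})$ in $\NC'$
whose product $u=u_{ag-1}\cdots u_0$ in $\mathbf A$ is nonzero and
admissible. The sequence of $x$ is recovered by $u_{t+ag}=\gamma(u_t)$.
The number of points of $E\cap X^\circ$ over $x$ is $\Lambda(u)$, and
$\ell'(u)=\dim E$ whenever $\Lambda(u)\ne0$.
\end{lem}

\begin{proof}
By Proposition \ref{pro:realization}, $D_\zeta$ shifts sequences by
$ah$. So a fixed sequence satisfies $u_{t+ah}=u_t$ and
$u_{t+ad}=cu_tc^{-1}$. Shifting by $ahd'=adh'$ shows that
$u_t\in\NC'$, and shifting by $ag=i_1ad+i_2ah$ gives
$u_{t+ag}=\gamma(u_t)$. Conversely, these two conditions imply the
first two. Under them, \eqref{eqn:seq} says that $u$ is admissible with
$z=z(u)$.

Next, $\zeta v_0(x)=v_{ah}(x)=u_{ah-1}\cdots u_0\,v_0(x)
=\omega(u)v_0(x)$. Hence the elements of $W$ that send $v=w'v_0(x)$ to
$\zeta v$ form the coset $w'\omega(u)W_{z(u)}w'^{-1}$. This coset is
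$wW_X$ exactly when $v\in E\cap X^\circ$, which gives the count. The
last assertion is Lemma \ref{lem:sym}(2), since the numbers
$e^{2\pi it/N}$ with $0\le t<ag$ represent the $N$-th roots of unity
modulo the $d'$-th roots of unity.
\end{proof}

Proposition \ref{pro:park} and Lemma \ref{lem:sector} give
$\Lambda(Z^{ag})=\chi_X(E;adh+1)$ for all $a\ge1$. Both sides are
polynomial in $a$, so
\begin{equation}\label{eqn:Zy}
\Lambda(Z^y)=\chi_X(E;\,yd'h+1)\qquad(y\in\QQ).
\end{equation}
The next lemma says that $\Lambda$ is a twisted trace.

\begin{lem}\label{lem:trace}
For all $u,u'\in\mathbf A$, we have
$\Lambda(uu')=\Lambda(\gamma(u')u)$.
\end{lem}

\begin{proof}
By linearity, assume $u,u'\in\NC'$. Let
$P=\gamma^{d'-1}(uu')\cdots\gamma(uu')\,u\in\mathbf A$. Then
\[ \|uu'\|=Pu',\qquad \|\gamma(u')u\|=(cu'c^{-1})P. \]
The factorization $c=Pu'z$ holds and is reduced if and only if the same
is true of $c=(cu'c^{-1})P(u'zu'^{-1})$. So $uu'$ and $\gamma(u')u$ are
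admissible together, and then $z(\gamma(u')u)=u'z(uu')u'^{-1}$. Since
$\gamma^{h'}(u')=u'$, we also have
$\omega(\gamma(u')u)=u'\omega(uu')u'^{-1}$. The two cosets are thus
conjugate in $W$.
\end{proof}

We now bring in the faces. Define
\[ A_t=\sum_{u\in\langle R_t\rangle\cap\NC'}u=\prod_O(1+\rho_O). \]
Here $O$ runs over the $\sigma$-orbits in $R_t$, and $\rho_O$ is the
product of the reflections in $O$. As $\rho_O^2=0$ in $\mathbf A$ and
$\ell'(\rho_O)=1$,
\begin{equation}\label{eqn:inverse}
A_t^{-1}=\sum_{u\in\langle R_t\rangle\cap\NC'}(-1)^{\ell'(u)}u.
\end{equation}
By uniqueness, the factors in Theorem \ref{thm:ABW} of an element of
$\NC'$ lie in $\NC'$. Thus $A_1\cdots A_h=Z$. Since $Z$ is central and
$A_{t+h}=A_t$, it follows that
\begin{equation}\label{eqn:AZ}
A_{t+1}A_{t+2}\cdots A_{t+h}=Z\qquad(t\in\ZZ).
\end{equation}
Put $a=m/d$ and $b=ag=m/d'$. Then $b=i_1m+i_2ah\equiv2i_1\pmod h$.
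Hence $\gamma(R_t)=R_{t+b}$ and $\gamma(A_t)=A_{t+b}$.

\begin{pro}\label{pro:reciprocity}
Let $Y=A_{b-1}^{-1}\cdots A_1^{-1}A_0^{-1}$. Then
$\Lambda(Y)=\Lambda(Z^{-b/h})$.
\end{pro}

\begin{proof}
Let $Y_1=YZ^{b/h}$. Put $Y_0=1$ and
$Y_l=\gamma^{l-1}(Y_1)\cdots\gamma(Y_1)Y_1$, so that
$\gamma(Y_l)Y_1=Y_{l+1}$. By \eqref{eqn:AZ},
\[ Y_h=A_{bh-1}^{-1}\cdots A_0^{-1}\,Z^{b}=1. \]
Therefore $H=Y_0+\dots+Y_{h-1}$ satisfies $\gamma(H)Y_1=H$. The
constant term of $H$ is $h$, so $H$ is invertible, and
$Y=\gamma(H^{-1})\,HZ^{-b/h}$. By Lemma \ref{lem:trace} and the
centrality of $Z$,
\[ \Lambda(Y)=\Lambda(HZ^{-b/h}H^{-1})=\Lambda(Z^{-b/h}).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refined}]
Apply Lemma \ref{lem:sector} with $N=m$. Since $\gamma(R_t)=R_{t+b}$, a
fixed sequence is a face exactly when $u_t\in\langle R_t\rangle$ for
$0\le t<b$. Expanding $Y$ by \eqref{eqn:inverse} gives
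\[ \Lambda(Y)=\sum_{\text{fixed faces}}(-1)^{\ell'(u)}\Lambda(u)
=(-1)^{\dim E}\,|\cP\cap E\cap X^\circ|. \]
On the other hand, Proposition \ref{pro:reciprocity} and
\eqref{eqn:Zy} give
\[ \Lambda(Y)=\chi_X(E;1-bd')=\chi_X(E;-sh-1). \]

The cycles of $\Gamma_s^a$ on a fixed face are the orbits of its pairs
$(\rho,t)$ under the maps $(\rho,t)\mapsto(c\rho c^{-1},t+ad)$ and
$(\rho,t)\mapsto(\rho,t+ah)$. Because $i_1d'+i_2h'=1$, the same group
is generated by $(\rho,t)\mapsto(\gamma(\rho),t+b)$ and
$(\rho,t)\mapsto(c^{h'}\rho c^{-h'},t)$. So the number of cycles is
$\sum_{t=0}^{b-1}\ell'(u_t)=\ell'(u)=\dim E$.
\end{proof}

A face in $\F_X$ has $|G_X|$ preimages in $X^\circ$. If the face is
fixed by $D_\zeta$, each preimage lies in $X(w,\zeta)$ for exactly one
$w\in G_X$; otherwise none does. Summing Theorem \ref{thm:refined} over
$w$ proves Theorem \ref{thm:fixed}. This count matches the evaluation
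in Proposition \ref{pro:evaluation}, and Proposition \ref{pro:poly}
supplies the positivity. Finally, for $X=V$ the gradients $\nabla p_i$
form an invariant basis of $\Der_V$, of degrees $d_i-1$
\cite[Chapter 6]{OT1}, so Molien's formula gives the stated product for
$F_n(q)$. This proves Theorem \ref{thm:main}.

\section{The cases of classical and exceptional types}

We first recover the product formula considered in \cite{P}.

\begin{pro}\label{pro:product}
If $G_X$ acts on $X$ as a reflection group with degrees
$d_1^X,\dots,d_k^X$, then
\[ F_X(q)=\prod_{i=1}^k\frac{[sh+1+b_i]_q}{[d_i^X]_q}. \]
\end{pro}

\begin{proof}
Let $w\in G_X$ be a reflection. It fixes no point of $X^\circ$, so its
mirror $K$ belongs to $\A^X$. At a generic point of $K$, the fiber of
$\Der_X$ is spanned by $P_K$ and the constant fields in $K$, which are
$w$-invariant. This fiber is isomorphic to $B_X$ as a
$\langle w\rangle$-module. So $G_X$ acts trivially on $B_X$, and
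Molien's formula applies to \eqref{eqn:F}.
\end{proof}

In type $A_{n-1}$, the orbits of $k$-dimensional flats are indexed by
the partitions $\lambda$ of $n$ with $k+1$ parts. In type $B_n$, they
are indexed by the partitions with $k$ parts and $|\lambda|\le n$. If
$\mu_j$ is the multiplicity of $j$ in $\lambda$, Proposition
\ref{pro:product} gives, respectively,
\[ F_\lambda=\frac1{[k+1]_q}\qb{sn+k+1}{k}_q\qb{k+1}{\mu_1,\mu_2,\dots}_q,
\qquad
F_\lambda=\qb{sn+k}{k}_{q^2}\qb{k}{\mu_1,\mu_2,\dots}_{q^2}. \]
Let $\kappa(\lambda)=\sum_{j\ge2}\lambda_j'(\lambda_j'-1)$, where
$\lambda'$ is the conjugate partition. Removing the first column and
using the $q$-Vandermonde identity shows by induction that the sum of
$q^{\kappa(\lambda)}\qb{l}{\mu_1,\mu_2,\dots}_q$ over the partitions of
$n$ with $l\ge1$ parts is $\qb{n-1}{l-1}_q$. Hence
\begin{align*}
\sum_\lambda q^{\kappa(\lambda)}F_\lambda
&=\frac1{[k+1]_q}\qb{sn+k+1}{k}_q\qb{n-1}{k}_q
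&&\text{in type }A_{n-1},\\
\sum_\lambda q^{2(\kappa(\lambda)+|\lambda|-k)}F_\lambda
&=\qb{sn+k}{k}_{q^2}\qb{n}{k}_{q^2}&&\text{in type }B_n.
\end{align*}
These are the polynomials of \cite{EF}. They differ from $F_k(q)$ only
by a power of $q$ on each summand, and they are congruent to it modulo
$q^m-1$, since both exhibit cyclic sieving.

For an example outside Proposition \ref{pro:product}, take
$X=\{(y,y,y,y')\}$ in type $D_4$. Here $\A^X$ has three lines,
$(b_1,b_2)=(1,2)$, and $G_X=\{\pm1\}$. So $F_X(q)$ is the even part of
$[6s+2]_q[6s+3]_q$, that is,
\[ F_X(q)=[3s+1]_{q^2}\,(1+2q^2+2q^4+\dots+2q^{6s+2}). \]
For $s=1$, this is congruent to $9(1+q^2+q^4+q^6)$ modulo $q^8-1$. The
$36$ faces of this type thus form nine orbits of size $4$.

The vertices in type $E_6$ are the example used in
\cite[Section 8]{EF} to show that the obvious $q$-analogue fails. There
are four orbits of one-dimensional flats. The group $G_X$ is trivial
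when $W_X$ has type $D_5$ or $A_4\times A_1$, and has order $2$ for
$A_5$ and $A_2^2\times A_1$. Therefore
\[ F_1(q)=2\,[12s+2]_q+2\,[6s+1]_{q^2}. \]
For $s=1$, this gives two orbits of size $14$ and two of size $7$, as
found by computer in \cite{EF}.

\section{Cluster parking functions}

For a face $f$ with complement $z$, a pair $(f,wW_z)$ is a
\emph{cluster parking function}. Order the pairs by inclusion of faces
and reverse inclusion of cosets. By \cite{DJ2}, they are the simplices
of a complex $\CPF$ whose reduced homology is concentrated in degree
$n-1$. The vertices of $(f,wW_z)$ correspond to the elements of $f$,
and $W$ acts by left multiplication.

If $x\in\Omega_m$ represents $f$, identify $(f,wW_z)$ with
$wv_0(x)\in\cP$. Let $\mathbf R$ be multiplication by $e^{2\pi i/m}$ on
$\cP$. It commutes with $W$, and Proposition \ref{pro:realization}
gives
\[ \mathbf R(f,wW_z)=(\Gamma_sf,\ wW_z\,u_{-1}u_{-2}\cdots u_{-h}). \]
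This is an automorphism of $\CPF$. Indeed, \eqref{eqn:seq} can be
rewritten as $c=z\,u_{-1}\cdots u_{-m}$. Deleting an element of $f$
therefore replaces $z$ by a reduced product $z\rho$, with $\rho$ a
reflection. It either leaves $u_{-1}\cdots u_{-h}$ unchanged or
multiplies it on the left by $\rho\in W_{z\rho}$. So $\mathbf R$
preserves the order.

\begin{thm}\label{thm:CPF}
For $w\in W$ and $\zeta=e^{2\pi ij/m}$, the trace of
$w^{-1}\mathbf R^j$ on $\widetilde H_{n-1}(\CPF)$ is
$(-1)^n(-sh-1)^{\dim\ker(w-\zeta)}$.
\end{thm}

\begin{proof}
Let $E=\ker(w-\zeta)\subseteq V$. The fixed simplices, including the
empty one, are the points of $\cP\cap E$. By the Hopf trace formula,
$(-1)^n$ times the trace is the sum over these simplices of $(-1)^r$,
where $r$ is the number of cycles on the vertices. A flat $X$ can meet
$E$ in a point of $X^\circ$ only if $wX=X$. So Theorem
\ref{thm:refined} turns the sum into $\sum_X\chi_X(E\cap X;-sh-1)$,
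taken over all flats. By M\"obius inversion, this is
$(-sh-1)^{\dim E}$.
\end{proof}

Josuat-Verg\`es \cite{J} lifts the dihedral symmetry of
$\Delta^s(\Phi)$ to $\CPF$, uniquely up to central elements of $W$, and
conjectures that the homology is then described by diagonal
coinvariants. He reports that the resulting prediction for rotations
has been proved by Pouillart in types $A$ and $B$. Theorem
\ref{thm:CPF} determines the character of the rotations, for the lift
$\mathbf R$, in every type and for every $s$.

\section{Discussion and remarks}

Eu and Fu asked that a general answer be compatible with noncrossing
partitions. Proposition \ref{pro:park} with $N=s$ and Theorem
\ref{thm:refined} show this compatibility at the level of fixed points.
Symmetric noncrossing partitions and symmetric faces are counted by the
same family of polynomials $\chi_X(X(w,\zeta);y)$. One takes $y=sh+1$
and $\zeta^{sh}=1$ for the former, and $y=-sh-1$ and $\zeta^{sh+2}=1$,
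with a sign, for the latter. The case $k=n$ of Theorem \ref{thm:main}
is the conjecture of Reiner, Stanton, and White recorded in
\cite[Section 8]{EF}.

Two of the cited results were first proved with the help of the
classification. Theorem \ref{thm:Bessis} relies on the number
$n!h^n/|W|$ of reduced reflection factorizations of $c$ and on the
transitivity of the Hurwitz action. For real groups, both have
case-free proofs \cite{CD,B2}. The freeness of $\Der_X$ has a uniform
proof for Weyl groups \cite{Dg}, but we know of none that covers all
finite Coxeter groups. It is used only to define and evaluate $F_X(q)$.
It is not needed for Theorems \ref{thm:fixed}, \ref{thm:refined}, and
\ref{thm:CPF}, and for the facets it reduces to Saito's uniform theorem
on $\Der_V$.

Our method treats rotations only. We do not prove the part of the
conjecture in \cite{J} that concerns the reflections of the dihedral
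group.

\medskip
\noindent{\bf Open Problem.} Is there a natural two-variable refinement
of $F_X(q)$ that gives dihedral sieving on $\F_X$ for every flat $X$?

\end{document}
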